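# FDR control with compound p-values, without a constant-factor loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compound p-values are valid only on average over the true nulls. Under independence, the best known general way to guarantee a false discovery rate (FDR) of at most $q$ is to run the Benjamini–Hochberg (BH) procedure at level $q/1.93$. We show that no constant-factor loss is needed. A step-down procedure whose critical values are at most one rank below those of BH controls the FDR, and this loss is optimal. For step-up procedures the optimal loss at rank $k$ is of order $\sqrt k$ ranks. We also improve the known upper and lower bounds for BH itself.

## 1. The problem and the results

Let $p_1,\dots,p_m\in[0,1]$, and let $H_0$ be the set of true nulls. The $p_i$ are *compound p-values* [1, 10] if
$$\sum_{i\in H_0}P(p_i\le t)\le mt\qquad\text{for all }t\in[0,1].$$
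Throughout, the null $p_i$ are mutually independent and independent of the vector of non-null $p_i$. Examples include p-values computed from an averaged null distribution. After conditioning, they also include pooled permutation and pooled Monte Carlo p-values [2].

Put $x_i=mp_i$, $F_i(s)=P(x_i\le s)$ and $N(s)=\#\{i\in H_0:x_i\le s\}$. The compound condition becomes
$$EN(s)=\sum_{i\in H_0}F_i(s)\le s\qquad(s\ge0).\tag{1}$$

Let $0\le s_1\le s_2\le\cdots$ be a sequence not depending on $m$. The step-down and step-up procedures with critical values $s_k/m$ reject the $R$ smallest p-values, where
$$\mathrm{SD}(s):\ R=\max\{k:x_{(j)}\le s_j\text{ for all }j\le k\},\qquad \mathrm{SU}(s):\ R=\max\{k:x_{(k)}\le s_k\},$$
and $\max\emptyset=0$. BH at level $\alpha$ is $\mathrm{SU}(s)$ with $s_k=\alpha k$ [3].

Let $V$ be the number of rejected nulls, so $\mathrm{FDR}=E[V/(R\vee1)]$. A procedure is *valid at level $q$* if its FDR is at most $q$ for every $m$ and every model above. Worst cases are suprema over the same class. All levels lie in $(0,1)$.

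### Best previous results

Armstrong [1] showed that BH at level $q$ is not valid at level $q$. Barber and Samworth [2] proved that BH at level $\alpha$ has FDR at most $1.93\alpha$, and gave examples with FDR $7\alpha/6$. Under the global null, they placed its worst case between $\alpha+\alpha^2/4$ (for $\alpha\le2/3$) and $\alpha+2\alpha^2$.

These remain the general bounds used in the most recent work [9, 15]. As Ignatiadis and Roquain [9] note, one can run BH at level $q/1.93$, or run it at level $q$ and accept a weaker guarantee.

Smaller corrections are known when the individual $F_i$ are known or are small on the rejection region [2, 5, 13]. They involve factors $1/(1-F_i)$, which can be infinite under (1).

The problem is whether (1) and independence alone force a constant-factor loss, and if not, what they do cost.

### New results

**Theorem 1 (step-down).**

(a) $\mathrm{SD}(s)$ is valid at level $q$ for
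$$s_k=q\max\Big\{\frac{k}{1+q},\,k-1\Big\}.$$

(b) Every $\mathrm{SD}(s)$ valid at level $q$ satisfies $\limsup_k(qk-s_k)\ge q$. Thus $k-1$ cannot be replaced by $k-c$ with $c<1$.

(c) For $s_k=\alpha k$, the worst-case FDR of $\mathrm{SD}(s)$ lies between
$$\alpha+\alpha^2\frac{1-3\alpha}{(1-\alpha)^2}\qquad\text{and}\qquad\alpha+\frac{\alpha^2}{1+\alpha}.$$
It therefore equals $\alpha+\alpha^2-\alpha^3+O(\alpha^4)$.

At $\alpha=0.05$, the worst case in (c) is between $0.05235$ and $0.05239$. The previous guarantee for BH, which uses the same critical values, is $0.0965$.

A step-down procedure can stop early, so Theorem 1 does not improve on BH at level $q/1.93$ for every data set. The next procedure never rejects less than it.

**Theorem 2 (step-up).** Define
$$\beta(x)=x\,\frac{3\sqrt{x\vee16}-1}{3\sqrt{x\vee16}+9}.$$

(a) $\mathrm{SU}(s)$ with $s_k=\beta(qk)$ is valid at level $q$. Its critical values satisfy
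$$s_k\ge\tfrac{11}{21}qk>\frac{qk}{1.93}\qquad\text{and}\qquad s_k\ge qk-\tfrac{10}{3}\sqrt{qk}.$$

(b) Every $\mathrm{SU}(s)$ valid at level $q$ satisfies
$$\limsup_k\frac{qk-s_k}{\sqrt{qk}}\ge\frac{1-q}{5}.$$

For any $q'<q$, the procedure in (a) also makes every rejection of BH at level $q'$ whenever the latter makes at least $100q/\{9(q-q')^2\}$ rejections.

**Theorem 3 (BH at level $\alpha$).**

(a) The FDR is at most $\frac74\alpha$.

(b) If $1/(2\alpha)$ is an integer, the worst-case FDR is at least $(4-e)\alpha>1.28\alpha$.

(c) Under the global null, the worst-case FDR lies between $1-(1-\alpha)^2e^{\alpha}$ and $\alpha+\alpha^2/\{2(1-\alpha)\}$. It therefore equals $\alpha+\alpha^2/2+O(\alpha^3)$.

We do not determine the exact worst-case constant for unmodified BH. Theorem 3 narrows its range from $[7/6,\,1.93]$ to $[4-e,\,7/4]$.

### The idea

Gavrilov, Benjamini and Sarkar [7] write the FDR of a step-down procedure as a sum of leave-one-out terms. They then put the omitted p-value back, on the event that it is not rejected. On that event the leave-one-out count equals the observed count, so all terms refer to one common threshold and can be summed.

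A common threshold is exactly what (1) requires. However, restricting to that event costs the factor $1/(1-F_i)$, as in [5]. We put the p-value back without restriction. If it is rejected, its leave-one-out threshold is at most the observed threshold, so the terms can still be summed.

In all upper-bound proofs we condition on the non-null values and treat them as constants. This does not affect (1).

## 2. Step-down upper bounds

**Lemma 4.** Every $\mathrm{SD}(s)$ satisfies
$$\mathrm{FDR}\le E\left[\frac{s_{R+1}}{R+1}+\mathbf 1\{V\ge1\}\frac{s_R}{R(R+1)}\right],$$
where the second term is zero when $V=0$.

*Proof.* Let $C(u)=\#\{i:x_i\le u\}$. Then $R=\min\{k\ge0:C(s_{k+1})\le k\}$, and $i$ is rejected if and only if $x_i\le s_{R+1}$.

Let $L_i$ and $U_i$ be the values of $R$ when $x_i$ is replaced by $\infty$ and by $0$, respectively. Neither depends on $x_i$, and $U_i\ge L_i+1$. There are two cases.

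* Suppose $x_i>s_{L_i+1}$. The counts at $s_1,\dots,s_{L_i+1}$ are the same as with $x_i=\infty$. So $R=L_i$, and $i$ is not rejected.
* Suppose $x_i\le s_{L_i+1}$. The first $L_i$ steps succeed without $x_i$, and all later counts are the same as with $x_i=0$. So $R=U_i\ge L_i+1$, and $i$ is rejected.

Independence gives the standard leave-one-out identity (see [5])
$$\mathrm{FDR}=E\sum_{i\in H_0}\frac{F_i(s_{L_i+1})}{U_i}.$$

We now bound each summand in terms of the full data, including $x_i$. In the first case it is at most $F_i(s_{R+1})/(R+1)$. In the second case it is at most
$$\frac{F_i(s_R)}{R}\le\frac{F_i(s_{R+1})}{R+1}+\frac{F_i(s_R)}{R(R+1)}.$$
The second case occurs for a null only if $V\ge1$. Sum over $i\in H_0$ and apply (1), which holds for all $s$ simultaneously. ∎

Let $a$ be the number of rejections when all nulls are set to $\infty$. If $N(s_{a+1})=0$, then $V=0$ and $R=a$. Otherwise $V\ge1$ and $R\ge a+1$. By (1),
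$$P(V\ge1)\le w:=\min(1,s_{a+1}).\tag{2}$$

**Proof of Theorem 1(a).** The given sequence satisfies $qk-s_k=q\min(1,s_k)$. Lemma 4 and $R\ge a$ therefore give
$$\mathrm{FDR}-q\le q\,E\frac{\mathbf 1\{V\ge1\}-w}{R+1}\le q\,E\frac{\mathbf 1\{V\ge1\}-w}{a+1}\le0.$$
The middle inequality holds because $R=a$ when $V=0$, while the numerator is nonnegative when $V\ge1$. The last inequality is (2). ∎

**Upper bound in Theorem 1(c).** Lemma 4 and (2) give
$$\mathrm{FDR}\le\alpha+\alpha\,\frac{\min\{1,\alpha(a+1)\}}{a+2}\le\alpha+\frac{\alpha^2}{1+\alpha},$$
since $\min(1,\alpha u)/(u+1)$ is largest at $u=1/\alpha$. ∎

## 3. A Poisson comparison

Let $\Pi$ be a unit-rate Poisson process. We use three classical facts [14]. For $\eta>0$ and $0<\theta<1$, the Pollaczek–Khinchine formulas for the M/D/1 queue state that
$$E\sup_{u\ge0}\{\Pi(u)-(1+\eta)u\}=\frac1{2\eta},\qquad E\max_{k=0,1,\dots}\{\Pi(\theta k)-k\}=\frac{\theta^2}{2(1-\theta)}.\tag{3}$$
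The ballot theorem gives
$$P\big(\Pi(\theta k)<k\text{ for all integers }k\ge1\big)=1-\theta.\tag{4}$$

The next lemma is a comparison of the kind studied under directionally convex ordering [12]. We give a direct proof.

**Lemma 5.** For finitely many $u_l\ge0$ and real $b_l$,
$$E\max_l\,(N(u_l)-b_l)_+\le E\max_l\,(\Pi(u_l)-b_l)_+.$$

*Proof.* For a finite counting measure $\omega$, put $\Phi(\omega)=\max_l(\omega[0,u_l]-b_l)_+$. Fix $x\le y$. Let $B$ be the maximum of $\omega[0,u_l]-b_l$ over $u_l\ge y$, or $-\infty$ if there is no such $l$. Let $D$ be the maximum of zero and the remaining terms.

Adding a point at $y$ increases $\Phi$ by $\min\{1,(B+1-D)_+\}$. Adding a point at $x$ first raises $B$ by one and $D$ by at most one. Hence
$$\Phi(\omega+\delta_x+\delta_y)+\Phi(\omega)\ge\Phi(\omega+\delta_x)+\Phi(\omega+\delta_y).$$
This inequality is symmetric in $x$ and $y$. By induction, for every $K\ge0$,
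$$\Phi\Big(\omega+\sum_{r=1}^K\delta_{z_r}\Big)-\Phi(\omega)\ge\sum_{r=1}^K\{\Phi(\omega+\delta_{z_r})-\Phi(\omega)\}.$$

Take $K\sim\mathrm{Poisson}(1)$, and let the $z_r$ be independent copies of a null $x_i$. Taking expectations shows that replacing $x_i$ by these $K$ points does not decrease $E\Phi$. Doing this for each null in turn produces a Poisson process with mean function $\sum_{i\in H_0}F_i(u)\le u$. That process can be coupled below $\Pi$. ∎

By monotone convergence over finite grids, Lemma 5 and (3) imply
$$E\sup_{u\ge0}\{N(u)-(1+\eta)u\}\le\frac1{2\eta}.\tag{5}$$

**Upper bound in Theorem 3(c).** Under the global null,
$$\mathrm{FDR}=P\big(N(\alpha k)\ge k\text{ for some }k\ge1\big)\le E\max_{k\ge1}(N(\alpha k)-k+1)_+.$$
By Lemma 5 this is at most $E\max_{k\ge1}\{\Pi(\alpha k)-k+1\}$. Splitting off the first increment $\Pi(\alpha)$ and using (3) gives $\alpha+\alpha^2/\{2(1-\alpha)\}$. ∎

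## 4. The constant 7/4

**Proposition 6.** For every $\mathrm{SU}(s)$ with $s_1>0$ and every real $t$,
$$E\Big[\frac{V}{s_R}\mathbf 1\{R\le t\}\Big]\le\frac74P(R\le t),$$
where $V/s_R=0$ if $V=0$.

Taking $s_k=\alpha k$ and $t=m$ proves Theorem 3(a). Building a recursive sequence of constants from Poisson comparisons follows the approach of Barber and Samworth [2]. Here the comparison is with a *truncated* Poisson law.

**Step 1: index by the number of false rejections.** Let $A(u)$ count the non-null values at most $u$. For $0\le j\le|H_0|$, put
$$r_j=\max\{1\le k\le m:j+A(s_k)\ge k\},$$
and put $\sigma_j=s_{r_j}$ for $j\ge1$.

Always $R\ge r_0$. If $j\ge1$ and $N(\sigma_j)\ge j$, then $R\ge r_j$ and $V\ge N(\sigma_j)$. Conversely, $R=V+A(s_R)$ when $R\ge1$, so $r_V\ge R$. In particular, $N(\sigma_V)\ge V$ when $V\ge1$.

It follows that $R=r_V$ and that, for $j\ge1$,
$$\{V\le j\}\subseteq\{N(\sigma_j)\le j\},\qquad\{V=j\}=\{V\le j,\ N(\sigma_j)=j\}.\tag{6}$$
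Since $r_j$ is nondecreasing, it suffices to prove
$$S_j:=E\Big[\frac V{\sigma_V}\mathbf 1\{1\le V\le j\}\Big]\le\frac74P(V\le j).$$

**Step 2: compare with a truncated Poisson law.** For $y>0$ define
$$Q_j(y)=\sum_{r=0}^j\frac{j!}{(j-r)!}\Big(\frac yj\Big)^r,\qquad\psi_j(y)=y+\frac{y}{Q_j(y)-1}.$$
Let $\nu$ be the Poisson$(j/y)$ law conditioned on $\{0,\dots,j\}$. Direct calculation shows that $\nu(j)=1/Q_j(y)$, that $\nu$ has mean $j/\psi_j(y)$, and that
$$\frac{yQ_j'(y)}{Q_j(y)}=j-\frac{j}{\psi_j(y)}.\tag{7}$$

The mean of $\nu$ increases with the Poisson parameter, so $\psi_j$ increases continuously from $1$ to $\infty$. The coefficients of $Q_j$ show that $\psi_j(y)-y$ is nonincreasing in both $y$ and $j$. Consequently,
$$\psi_j(y)\le\psi_j(d)+(y-d)_+\qquad(d>0).\tag{8}$$

Suppose $\sigma_j<j$, and choose $y$ with $\psi_j(y)=j/\sigma_j$. We claim that
$$P(V=j)\le P(V\le j)/Q_j(y).\tag{9}$$
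Write $Z=N(\sigma_j)$. We may assume $P(Z=j)>0$.

Efron's theorem [6, 11] says that, for independent Bernoulli variables, the conditional expectation of an increasing function given their sum is nondecreasing in that sum. The event $\{V\le j\}$ is increasing in the null values. Its conditional probability given the indicators $\mathbf 1\{x_i\le\sigma_j\}$ is therefore decreasing in those indicators. So $P(V\le j\mid Z=n)$ is nonincreasing in $n$. With (6), this gives
$$P(V=j)\le\mu(j)\,P(V\le j),$$
where $\mu$ is the law of $Z$ given $Z\le j$.

By Newton's inequalities, $n!\,P(Z=n)$ is log-concave, and its support is an interval. Hence $\mu/\nu$ is log-concave. If $\mu(j)>\nu(j)$, the set $\{\mu>\nu\}$ would be an interval ending at $j$. Then $\mu$ would have a larger mean than $\nu$. But $\nu$ has mean $\sigma_j$, and $\mu$ has mean at most $EZ\le\sigma_j$. This proves (9).

**Step 3: induction.** Suppose $c_0=0$ and $1=c_1\le c_2\le\cdots$ satisfy
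$$\psi_j(y)\le c_{j-1}+(c_j-c_{j-1})Q_j(y)\qquad\text{for all }j\ge1,\ y>0.\tag{10}$$
We show that $S_j\le c_jP(V\le j)$. The inductive hypothesis gives
$$S_j\le c_{j-1}P(V\le j)+(j/\sigma_j-c_{j-1})P(V=j).$$
The last term is at most $(c_j-c_{j-1})P(V\le j)$. This is immediate if $j/\sigma_j\le c_j$, and otherwise follows from (9) and (10).

**Step 4: constants below 7/4.** For $j=1$, (10) is an equality.

Take $c_2=4/3$. Then (10) reduces to $2-y^2+y^3/2\ge0$, which holds because the minimum for $y>0$ is $38/27$.

Take $c_3=4/3+1/7$. With $z=y/3$, (10) reduces to
$$10+8z-28z^2-54z^3+72z^4+36z^5\ge0.$$
Since $8z+36z^5\ge33z^3$ and $10+40z^4\ge40z^2$, the left side is at least $z^2(12-21z+32z^2)\ge0$.

For $4\le j\le10$, put
$$\gamma_j=\frac4{j(Q_j(2)+1)},\qquad y_j=2-\frac4j+2\gamma_j.$$
By (7), $Q_j'(2)=1/\gamma_j$. Since $Q_j$ is convex and at least $1$, its tangent at $2$ gives $\gamma_j(Q_j(y)-1)\ge(y-y_j)_+$. By (8), condition (10) thus holds whenever
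$$c_j-c_{j-1}\ge\gamma_j\qquad\text{and}\qquad c_j\ge\psi_j(y_j).$$
The following choices meet both requirements. The first two rows come from evaluating the finite sums above.

| $j$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|
| $\gamma_j\le$ | .0870 | .0522 | .0331 | .0218 | .0148 | .0103 | .0073 |
| $\psi_j(y_j)\le$ | 1.567 | 1.60 | 1.63 | 1.65 | 1.67 | 1.69 | 1.70 |
| $c_j$ | 1.5670 | 1.6192 | 1.6523 | 1.6741 | 1.6889 | 1.6992 | 1.7065 |

For $j\ge11$, put $d=1.635$. Then $Q_{11}(d)>24.98$, so $\psi_j(d)\le\psi_{11}(d)<1.704<c_{10}$. By (8), it suffices to take
$$c_j-c_{j-1}=\sup_{y\ge d}\frac{y-d}{Q_j(y)}.$$
Let $\kappa=j(1-1/d)>4$. By (7) and $\psi_j(y)\ge y$, we have $Q_j(y)\ge Q_j(d)(y/d)^\kappa$ for $y\ge d$. Also
$$\max_{u\ge1}\,(u-1)u^{-\kappa}=\kappa^{-1}(1-1/\kappa)^{\kappa-1}\le\frac{27}{64\kappa}.$$
Together these give $c_j-c_{j-1}\le1.777/(jQ_j(d))$.

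It remains to bound the growth of $Q_j(d)$. We have $Q_j(d)=j\int_0^\infty e^{j\phi(u)}du$, where $\phi(u)=\log(1+du)-u$ is concave and maximal at $u_0=1-1/d$. Put $\rho=e^{-\phi(u_0)}<0.902$. Then
$$\rho^jQ_j(d)=\int_{-ju_0}^\infty\exp\{j[\phi(u_0+v/j)-\phi(u_0)]\}\,dv.$$
By concavity the integrand is nondecreasing in $j$, and the domain grows with $j$. Thus $Q_j(d)\ge24.98\cdot0.902^{-(j-11)}$. Finally,
$$\sum_{j\ge11}\frac{0.902^{j-11}}j=0.902^{-11}\Big(-\log0.098-\sum_{j=1}^{10}\frac{0.902^j}{j}\Big)<0.6.$$
Therefore $\sup_jc_j\le1.7065+0.6\cdot1.777/24.98<7/4$. ∎

## 5. Proof of Theorem 2(a)

The function $\beta$ is increasing, and the stated bounds on $s_k$ follow directly from its formula. Put $X=qR$. We must show $E[V/X]\le1$, with $0/0=0$.

On $\{0<X\le16\}$ we have $s_R=\frac{11}{21}X$. Proposition 6 gives
$$E\Big[\frac VX;\,X\le16\Big]\le\frac{11}{21}\cdot\frac74\,P(X\le16)=\frac{11}{12}P(X\le16).\tag{11}$$

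For $y\ge16$ define
$$M(y)=\sup_{u\ge0}\{N(u)-(1+3/\sqrt y)u\}.$$
This is nonnegative and nondecreasing in $y$. By (5), $EM(y)\le\sqrt y/6$.

For $x\ge16$ we have $(1+3/\sqrt x)\beta(x)=x-\sqrt x/3$. On $\{X>16\}$, the identity $V=N(\beta(X))$ therefore gives
$$\frac VX\le1-\frac1{3\sqrt X}+\frac{M(X)}X\le1-\frac1{3\sqrt X}+\int_X^\infty\frac{M(y)}{y^2}\,dy.\tag{12}$$

Harris's inequality [8] says that an increasing and a decreasing function of independent variables have nonpositive covariance. Here $M(y)$ is decreasing in the null values, and $\mathbf 1\{X\le y\}$ is increasing. Hence
$$E\Big[\int_X^\infty\frac{M(y)}{y^2}dy;\,X>16\Big]\le\int_{16}^\infty\frac{EM(y)\,P(X\le y)}{y^2}dy\le E\frac1{3\sqrt{X\vee16}}.$$
Substituting into (12),
$$E\Big[\frac VX;\,X>16\Big]\le P(X>16)+\frac1{12}P(X\le16).$$
Adding (11) completes the proof. ∎

## 6. Lower bounds

All locations below are on the scale $x_i=mp_i$. A null placed at $u$ with probability $f$ is otherwise *absent*, meaning that $p_i=1$.

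A *Poisson block* of mean $\lambda$ at $u$ consists of $J$ independent nulls, each placed at $u$ with probability $\lambda/J$. We let $J\to\infty$ before any other limit. The number present converges in total variation to Poisson$(\lambda)$.

In each construction the expected number of present nulls in $[0,s]$ is at most $s$, so (1) holds.

### Theorem 1(b)

Suppose the conclusion fails. Then $s_k\ge\tilde s_k:=q(k-c)$ for all large $k$, for some $0\le c<1$. Fix a large $k$, and write $\tilde s_k=d+f$ with $d$ an integer and $0\le f<1$. Place:

* $k-d$ non-nulls at $0$;
* one deterministic null at each of $1,\dots,d$;
* one null at $\tilde s_k$ with probability $f$;
* one null at each of $\tilde s_{k+1},\dots,\tilde s_{k+K}$, each with probability $q$.

Let $\xi_0,\xi_1,\dots$ indicate which of the random nulls are present.

Since $i\le\tilde s_k-q(d-i)=\tilde s_{k-d+i}$ for $1\le i\le d$, the procedure $\mathrm{SD}(\tilde s)$ rejects the first $k$ values. In the limit $K\to\infty$ it makes $T$ further rejections, where
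$$T=\min\{t\ge0:\xi_0+\dots+\xi_{t+1}\le t\}.$$
As $q<1$, $T$ has exponential tails, uniformly in $f$. At stopping, $\xi_0+\dots+\xi_{T+1}=T$. Wald's identity gives $(1-q)ET=f+q$. Hence
$$k\Big(E\frac{d+T}{k+T}-q\Big)=E\Big[\frac{k}{k+T}\big((1-q)T-f-qc\big)\Big]=q(1-c)+O(1/k).$$

So $\mathrm{SD}(\tilde s)$ has FDR above $q$ for large $k$ and $K$. For large $k$, $\mathrm{SD}(s)$ makes all of its rejections, and any additional rejections are nulls. Thus $\mathrm{SD}(s)$ is not valid. ∎

### Theorem 1(c)

Let $k=\lfloor1/\alpha\rfloor$. Place $k-1$ non-nulls at $0$ and one null at $\alpha k$ with probability $\alpha k$. For $1\le i\le K$, place one null at $\alpha(k+i)$ with probability $\alpha$.

If the first null is absent, no null is rejected. Otherwise, as $K\to\infty$, a further $T$ nulls are rejected, where $P(T=t)=(1-\alpha)\alpha^t$. The FDR tends to
$$\alpha k\,E\frac{1+T}{k+T}=\alpha+\alpha\,ET-\alpha\,E\frac{T(T+1)}{k+T}\ge\alpha+\frac{\alpha^2}{1-\alpha}-\frac{2\alpha^3}{(1-\alpha)^2}.$$
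Here we used $1/(k+T)\le\alpha$ for $T\ge1$. The right side is the stated bound. ∎

### Theorem 2(b)

Assume the limsup is not $+\infty$, and let $c>0$ exceed it. For integers $n\ge1$, let $k(n)=\min\{k:s_k\ge n\}$.

First place $n$ nulls at $n$ and $(k(n)-n)_+$ non-nulls at $0$. All are rejected, so validity forces $qk(n)\ge n$. In particular $s_m<m$, so absent nulls are never rejected. The choice of $c$ then gives, for large $n$,
$$qk(n)=n+b_n\sqrt n,\qquad0\le b_n\le c.$$

Now add, at location $2n$, a Poisson block of mean $n$ and $k(2n)-k(n)-n$ non-nulls. This last number is positive for large $n$. Write the Poisson count as $n+\sqrt n\,G_n$.

If $G_n<0$, exactly the original $k(n)$ hypotheses are rejected. If $G_n\ge0$, all present hypotheses are rejected. Therefore
$$\frac{V}{qR}=\begin{cases}\dfrac{n}{n+b_n\sqrt n},&G_n<0,\\[3mm]\dfrac{2n+\sqrt n\,G_n}{2n+b_{2n}\sqrt{2n}+q\sqrt n\,G_n},&G_n\ge0.\end{cases}$$

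The variables $\sqrt n\{V/(qR)-1\}$ are bounded below by $-c$, and $G_n$ converges in law to a standard normal. Validity and Fatou's lemma give
$$0\ge\frac{1-q}{2\sqrt{2\pi}}-\frac c2\Big(1+\frac1{\sqrt2}\Big).$$
This holds for every positive $c$ above the limsup. Since $\sqrt{2\pi}(1+1/\sqrt2)<5$, the result follows. ∎

### Theorem 3(b)

We extend the $7/6$ example of [2]. Let $\alpha=1/(2\ell)$. Place $2\ell-1$ non-nulls at $0$ and one deterministic null at $1$. At each point $1+n/2$, $1\le n\le K$, place $\ell-1$ non-nulls and a Poisson block of mean $1/2$.

The number of values at most $1+n/2$ is $(n+2)\ell+\Pi(n/2)-n$. This point meets the BH criterion exactly when $\Pi(n/2)\ge n$.

Let $W=\max\{n\ge0:\Pi(n/2)\ge n\}$, which is finite almost surely. For $K>W$ we have $V=W+1$ and $R=(W+2)\ell$. By (4),
$$P(W=n)=\tfrac12P(\Pi(n/2)=n)=\frac{n^nz_0^n}{2\,n!},\qquad z_0=\tfrac12e^{-1/2}.$$
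The tree-function identity [4] states that $\sum_{n\ge0}n^nz^n/n!=1/(1-t)$ for $z=te^{-t}$ and $0\le t<1$. Multiplying by $z$ and integrating over $[0,z_0]$ gives
$$E\frac1{W+2}=\frac1{2z_0^2}\int_0^{1/2}te^{-2t}\,dt=\frac{e-2}2.$$
As $K\to\infty$, the FDR tends to $\alpha E[2-2/(W+2)]=(4-e)\alpha$. ∎

### Theorem 3(c)

Place one null at $\alpha$ with probability $\alpha$. Place Poisson blocks of mean $\alpha$ at $2\alpha,\dots,K\alpha$. By (4), as $K\to\infty$ the probability of no rejection tends to
$$(1-\alpha)\,P\big(\Pi(\alpha k)<k\text{ for all }k\ge1\ \big|\ \Pi(\alpha)=0\big)=(1-\alpha)^2e^\alpha.$$
Under the global null, the FDR is one minus this probability. ∎
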